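\documentclass[prl,twocolumn,amsmath,amssymb]{revtex4}

\newcommand{\tr}{\mathrm{tr}}
\newcommand{\C}{\mathcal{C}}

\begin{document}

\title{Reading the Bloch Hamiltonian from time-of-flight images of trapped fermions}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We show that the time-of-flight image of a two-dimensional lattice Fermi gas, held in a harmonic trap with a filled core, is its Bloch Hamiltonian up to a scale and an offset. The relation follows from an exact sum rule and holds beyond the local density approximation, for any number of bands and any strength of disorder, with a signal that does not decrease with temperature. We prove error bounds that involve no band gap, and extend them to weak interactions down to zero temperature and to arbitrary interactions in hot clouds. As an application, the Chern number of a Haldane-type model is recovered exactly from images with $3\times3$ pixels.
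\end{abstract}

\maketitle

Two insulators may share all their symmetries and still belong to different phases. The distinction lies in the way their Bloch states twist over the Brillouin zone, and in two dimensions it is quantified by the Chern number~\cite{tknn,haldane}. Solids reveal this integer through the Hall conductance. Optical lattices also give access to the Bloch states themselves~\cite{cooper}, but the atoms that occupy them form a finite, warm and inhomogeneous cloud, which is not an insulator as a whole.

Alba \emph{et al.}~\cite{alba} proposed to obtain the Chern number of a two-band model from the spin texture of time-of-flight (TOF) images. Their simulations showed that the estimate survives a harmonic trap, which they attributed to a ring of atoms in the topological phase. Later schemes use ripples in the momentum distribution~\cite{zhao}, hybrid images~\cite{wang}, more general tomography~\cite{deng} or quenches~\cite{hauke}, and the Berry curvature has been mapped in the laboratory~\cite{flaschner}. In this line of work the trap is an imperfection, whose effect is estimated numerically or within the local density approximation (LDA). Here we turn it into the measuring device. We prove that a harmonic trap with a filled core makes the image \emph{linear} in the Bloch Hamiltonian. One equilibrium cloud then yields the energies, eigenvectors and Chern numbers of all the bands, even if no part of it is a topological insulator.

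Consider a planar lattice with $d$ orbitals per cell, and a single-particle Hamiltonian
\begin{equation}
H_z=A+V_z,\qquad V_z(x)=\tfrac{\kappa}{2}|x-z|^2 .
\end{equation}
A linear change of coordinates brings any harmonic trap to this form and gives the cell unit area. We set $\hbar=k_B=1$. The hoppings $A_{xy}$ vanish for $|x-y|>\ell$ and obey $\sum_{x\neq y}|A_{xy}|\le J$. The origin of energies is such that $J\le A_{xx}\le E_0-J$, and hence $0\le A\le E_0$. The matrix $A$ may be periodic, or random with a translationally invariant distribution. The center $z$ is either \emph{fixed} or \emph{randomized}, that is, drawn uniformly from one cell in each shot. An overline denotes the average over both sources of randomness. The letter $C$ stands for constants that depend only on $d$, $\ell$ and the lattice in these coordinates.

The Bloch Hamiltonian and the momentum distribution are the $d\times d$ matrices
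\begin{align}
h_{\alpha\alpha'}(k)&=\sum_{x\in\alpha}e^{-ik\cdot(x-y)}\,\overline{A_{xy}},\qquad y\in\alpha',\\
\gamma_{\alpha\alpha'}(k)&=\sum_{x\in\alpha,\,y\in\alpha'}e^{-ik\cdot(x-y)}\,\overline{\langle c^\dagger_yc_x\rangle}.
\label{gamma}
\end{align}
When the orbitals are internal states, $\gamma$ is measured by state-resolved TOF imaging after suitable pulses, once the Wannier envelope is divided out~\cite{alba}. For free fermions in equilibrium $\langle c^\dagger_yc_x\rangle=f(H_z-\mu)_{xy}$, with $f(\omega)=1/(e^{\omega/T}+1)$. We say that the core is filled if $\mu>E_0$, and call $R=[2(\mu-E_0)/\kappa]^{1/2}$ its radius.

The LDA~\cite{mckay,hauke} suggests what to expect. At $T=0$ a Bloch state of energy $E$ is occupied inside a disc of area $2\pi(\mu-E)/\kappa$. If all the discs are nonempty, this weight is linear in $E$, which leads us to write
\begin{equation}
\gamma(k)=\frac{2\pi}{\kappa}\left[\mu-h(k)+\mathcal{E}(k)\right],\quad
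\epsilon=\max_k\|\mathcal{E}(k)\| .
\label{law}
\end{equation}
The argument does not control $\epsilon$, because the whole signal comes from the edge of the cloud, where the trap is steepest and mixes the bands. Our main result is that nevertheless, for $0<T\le\mu$ and every integer $m\ge2$ such that $E_m=E_0+\kappa\ell^2m^2/2<\mu$,
\begin{equation}
\epsilon\le \frac{Cm^3\mu^2}{T}\Big[e^{-m}+e^{-\frac{\pi Tm}{8J}}+e^{-\frac{\mu-E_m}{T}}+\zeta\Big].
\label{main}
\end{equation}
Here $\zeta=0$ for a randomized center. For a fixed one $\zeta=\sum_{G\ne0}\exp(-16J^2|G|^2/\kappa\mu m^2)$, a sum over reciprocal lattice vectors. No gap enters the bound.

Behind Eq.~(\ref{main}) there is an identity with no error at all. Take any $n$ sites in the plane and any Hermitian matrix $A$ on them. Suppose that the lattice is completely filled for one position of the trap, $H_{z_0}<E$. Then, with $\theta$ the step function,
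\begin{equation}
\Gamma(E):=\int d^2z\;\theta(E-H_z)=\frac{2\pi}{\kappa}\,(E-A).
\label{sumrule}
\end{equation}
Thus scanning the trap across a finite sample, however small, returns every matrix element of $A$.

To prove it, write $z=z_0+s\hat e$, with $s$ real and $\hat e$ at an angle $\varphi\in[0,\pi)$, so that $d^2z=|s|\,ds\,d\varphi$. Along one such line $K(s)=H_{z_0+s\hat e}$ is a quadratic matrix polynomial with leading term $\kappa s^2/2$. By Rellich's theorem~\cite{kato}, a Hermitian matrix analytic in a real variable has analytic eigenvalues $\lambda_j(s)$ and rank-one eigenprojectors $P_j(s)$. Suppose that $\lambda_j(s_*)=E$, with unit eigenvector $\psi$. The convex parabola $\psi^\dagger K(s)\psi$ lies below $E$ at $s=0$ and reaches $E$ at $s_*$. Its slope there is $\lambda_j'(s_*)$, which is therefore nonzero and has the sign of $s_*$. Since $\lambda_j(0)<E$ and $\lambda_j(\pm\infty)=\infty$, each branch crosses $E$ exactly twice, at $s_j^-<0<s_j^+$. These $2n$ crossings account for all the zeros of $\det[K(s)-E]$, whose degree is $2n$. It follows that
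\begin{align}
\frac{d}{dE}\int |s|\,\theta(E-K(s))\,ds
&=\sum_{j,\pm}\frac{s_j^\pm P_j(s_j^\pm)}{\lambda_j'(s_j^\pm)}\nonumber\\
&=\oint\frac{ds}{2\pi i}\,\frac{s}{K(s)-E}=\frac{2}{\kappa},
\end{align}
where the contour is a large circle. Integrating over $\varphi$ gives $\Gamma(E)=2\pi E/\kappa+\Gamma_0$ for all $E$ above the spectrum of $H_{z_0}$.

The constant matrix $\Gamma_0$ is fixed by the expansion in hopping paths $y=y_0,\ldots,y_j=x$, with $y_i\ne y_{i-1}$,
\begin{align}
(e^{-\beta H_z})_{xy}=\sum_{\rm paths}&(-\beta)^j\prod_{i=1}^jA_{y_iy_{i-1}}\nonumber\\
&\times\int d^j\tau\;e^{-\beta\sum_i\tau_i[A_{y_iy_i}+V_z(y_i)]} .
\label{paths}
\end{align}
The times $\tau_0,\ldots,\tau_j\ge0$ add up to one and fill a volume $1/j!$. With $\bar y=\sum_i\tau_iy_i$ we have $\sum_i\tau_i|y_i-z|^2=|\bar y-z|^2+\sum_i\tau_i|y_i-\bar y|^2$, so each term is a Gaussian in $z$. Therefore $\int d^2z\,e^{-\beta H_z}=(2\pi/\kappa\beta)[1-\beta A+O(\beta^2)]$. The same integral equals $\beta\int e^{-\beta E}\Gamma(E)\,dE=2\pi/\kappa\beta+\Gamma_0+O(\beta)$. Hence $\Gamma_0=-2\pi A/\kappa$, which proves Eq.~(\ref{sumrule}).

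This sum rule has relatives in other contexts. A harmonic trap acts as a kinetic energy in momentum space~\cite{price}, and in that picture Eq.~(\ref{sumrule}) concerns the density of a two-dimensional gas in a potential. For such a gas the static response is constant at small momenta~\cite{stern}, linear response becomes exact at high density~\cite{zaremba}, and gradient corrections to the density vanish~\cite{putaja}. Our root count is that of Duffin's overdamped pencils~\cite{duffin}, and the residue sum is in the spirit of the theory of lacunas~\cite{abg}. We know of no earlier statement of the nonperturbative matrix identity, or of the bound~(\ref{main}).

We now pass to the infinite lattice, where the trap need not be scanned because translating the atoms is equivalent to translating $z$. Let $Z(\beta)$ be the matrix~(\ref{gamma}) with $f(H_z-\mu)$ replaced by $e^{-\beta H_z}$. The Mellin representation of $f$ reads
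\begin{equation}
\gamma=\int\frac{dt}{2\pi}\,\frac{\pi T\,e^{\beta\mu}}{\sin\pi\beta T}\,Z(\beta),\quad \beta=b+it,\quad b=\frac1{2\mu}.
\label{mellin}
\end{equation}
All sums converge absolutely. Indeed, $|(e^{-\beta H_z})_{xy}|^2\le(e^{-bH_z})_{xx}(e^{-bH_z})_{yy}$, and by Eq.~(\ref{paths}) these diagonal elements decay faster than exponentially. Fixing one site $y\in\alpha'$, translational invariance gives
\begin{equation}
Z_{\alpha\alpha'}=\sum_{x\in\alpha}e^{-ik\cdot(x-y)}\sum_a\overline{(e^{-\beta H_{z-a}})_{xy}} .
\label{shift}
\end{equation}
The sum runs over lattice vectors $a$, and becomes $\int d^2z$ for a randomized center. Let $\C$ be the cluster of $n\le Cm^2$ sites within distance $m\ell$ of $y$. We define $Z^\C$ and $\gamma^\C$ by restricting $H_z$ to $\C$ and replacing $\sum_a$ with $\int d^2z$. They also satisfy Eq.~(\ref{mellin}). The proof of Eq.~(\ref{main}) now takes three steps, all valid for each realization of the disorder.

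First we evaluate $\gamma^\C$. Since $H^\C_y\le E_m$, the sum rule holds for $E>E_m$. For lower energies monotonicity gives $0\le\kappa\Gamma(E)/2\pi\le E_m-A^\C$, so that $\kappa\Gamma(E)/2\pi$ differs from $E-A^\C$ by at most $2E_m-E$ in norm. The thermal state is the average of $\theta(E-H_z)$ with weight $-f'(E-\mu)\le e^{(E-\mu)/T}/T$, a weight whose mean is $\mu$. The resulting deviation from $\mu-A^\C$ is at most $(E_m+T)e^{-(\mu-E_m)/T}$. Column $y$ of $A^\C$ is the full column of $A$, and the sum over $x$ costs a factor $\sqrt n$. This accounts for the third term of Eq.~(\ref{main}).

Second, we compare $Z$ and $Z^\C$ for $|\beta|\le t_*=m/8J$. Note that $t_*\ge b$, because $m\ge2$ and $\mu>2J$. Poisson summation then gives
\begin{equation}
\sum_ae^{-b\kappa|z-a|^2/2}\le\frac{2\pi}{\kappa b}(1+\zeta).
\label{gauss}
\end{equation}
Restricting to $\C$ only removes paths with more than $m$ hops. Their total contribution to Eq.~(\ref{shift}) is at most the right-hand side of Eq.~(\ref{gauss}) times $\sum_{j>m}(J|\beta|)^j/j!\le(e/8)^m\le e^{-m}$. For a fixed center we must also replace the sum over $a$ by an integral. The error consists of the Fourier transforms of $e^{-\beta H_z^\C}$ at wave vectors $G\neq0$. This matrix is entire in $z$. The norm of an exponential is bounded by that of the exponential of its Hermitian part, so $A^\C\ge0$ implies, for real $q$,
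\begin{equation}
\|e^{-\beta H^\C_{z+iq}}\|\le e^{\kappa|\beta|^2|q|^2/2b}\sum_{x\in\C}e^{-b\kappa|z-x-tq/b|^2/2}.
\label{complex}
\end{equation}
Shifting the contour by $q=-bG/\kappa|\beta|^2$ bounds each transform by $(2\pi n/\kappa b)\exp(-b|G|^2/2\kappa|\beta|^2)$. These add up to at most $2\pi n\zeta/\kappa b$. Altogether,
\begin{equation}
\|Z-Z^\C\|\le Cn^{3/2}(\mu/\kappa)\,(e^{-m}+\zeta),\qquad|\beta|\le t_* .
\label{short}
\end{equation}

Third, for $|\beta|>t_*$ a crude estimate suffices. Since $Z$ is the Laplace transform of a positive matrix-valued measure, $|Z_{\alpha\alpha'}(\beta)|^2\le Z_{\alpha\alpha}(b)Z_{\alpha'\alpha'}(b)$. Equations~(\ref{paths}) and~(\ref{gauss}), with $A_{xx}\ge J$, give $Z_{\alpha\alpha}(b)\le2\pi(1+\zeta)/\kappa b$. Equation~(\ref{complex}) with $q=0$ bounds $Z^\C$. Thus Eq.~(\ref{short}) holds here too, with $e^{-m}$ replaced by $1$. Finally, $bT\le1/2$ implies
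\begin{equation}
\left|\frac{\pi T}{\sin\pi\beta T}\right|\le\frac{\pi\mu}{\cosh\pi Tt}.
\end{equation}
The integral of this weight is $\pi\mu/T$, and the region $|t|\ge t_*-b$ contributes at most $C(\mu/T)e^{-\pi Tt_*}$. Inserting these estimates in Eq.~(\ref{mellin}) produces the other three terms of Eq.~(\ref{main}) and completes the proof.

The ground state is reached by a standard Tauberian comparison. For $0\le T\le T_0$ the Fermi functions at the two temperatures satisfy
\begin{align}
|f_T(\omega)-f_{T_0}(\omega)|&\le f_{T_0}(|\omega|)\nonumber\\
&\le2[f_{T_0}(\omega-T_0)-f_{T_0}(\omega+T_0)],
\label{sandwich}
\end{align}
because the last bracket equals $\sinh1/[\cosh(\omega/T_0)+\cosh1]$. The map from functions of $H_z$ to $\gamma(k)$ preserves order, so
\begin{equation}
\epsilon(T,\mu)\le4T_0+5\max_{|\mu'-\mu|\le T_0}\epsilon(T_0,\mu').
\label{tauber}
\end{equation}
Now fix $A$ and $\mu>E_0$ and open the trap, so that $R\to\infty$. Choose $m_0=\lfloor cR/\sqrt{\ln R}\rfloor$, with $c$ small enough that $\zeta\le R^{-6}$, and $T_0=48J\ln R/\pi m_0$. For $T\ge T_0$ we use Eq.~(\ref{main}) with $m$ the smaller of $m_0$ and $\lceil\mu/T+8J\mu/\pi T^2\rceil$. The prefactor is then both $O(R^4)$ and $O(\mu^7/T^7)$. The first two exponentials are at most $R^{-6}$ if $m=m_0$, and at most $e^{-\mu/T}$ otherwise. For large $R$ the third is at most $e^{-3(\mu-E_0)/4T}$. Using Eq.~(\ref{tauber}) for $T<T_0$, we obtain
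\begin{equation}
\epsilon\le C'\left[\frac{(\ln R)^{3/2}}{R}+e^{-(\mu-E_0)/2T}\right],\quad0\le T\le\mu ,
\label{uniform}
\end{equation}
where $C'$ is independent of $T$ and $\kappa$. The trap need not even be shallow. With a randomized center, keep $\kappa$ fixed, add atoms and take $m=\lfloor R/2\ell\rfloor$. Then $\epsilon$ is exponentially small in $R$ at any fixed $T>0$, and $O(\ln R/R)$ at $T=0$. In this limit the potential step between neighboring sites at the edge exceeds the bandwidth, and there is no room for a topological ring.

Let us turn to the Chern numbers. Suppose that bands $j$ and $j+1$ of $h(k)$ are separated by at least $\Delta$ at every $k$. They may overlap in energy. If an estimate differs from $h(k)$ by a constant plus less than $\Delta/2$, the linear interpolation between the two keeps this gap open. The Chern number of the lowest $j$ bands is then \emph{exactly} right, and neither $\mu$, $T$ nor $\kappa$ needs to be known. For two bands, $h=\chi-D\,\mathbf{S}\cdot\boldsymbol\sigma$ with $|\mathbf S|=1$, and Eq.~(\ref{law}) gives $\tr(\boldsymbol\sigma\gamma)\simeq(4\pi/\kappa)D\,\mathbf{S}$. The direction of this vector is the skyrmion of Ref.~\cite{alba}. Its length, which was discarded there, is the local band gap $2D(k)$ times $2\pi/\kappa$.

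Linearity also removes the discretization error. Let the hoppings connect cells at most $\rho\ge1$ steps apart along each lattice direction, and divide a reciprocal cell into $M\times M$ pixels, with $M\ge2\rho+1$. Averaging over a pixel multiplies $e^{-ik\cdot r}$ by $F(r)=\prod_i\sin(\pi r_i/M)/(\pi r_i/M)$, where $r_i$ are the lattice coordinates of the bond. Including the offsets inside the cell, $|r_i|<\rho+1\le2M/3$, so $F>1/6$. For given $\alpha,\alpha'$ the allowed plane waves are orthogonal on the grid. A discrete Fourier transform followed by division by $F$ therefore recovers $\mu-h(k)$ from the ideal image without error. By Bessel's inequality, the actual image gives it to within $6(2\rho+1)\sqrt d\,\epsilon$ at every $k$. The model of Ref.~\cite{alba}, in the gauge where it is periodic, has $\rho=1$. Hence $3\times3$ pixels per spin component determine its Chern number whenever $\epsilon<\Delta/51$, no matter how sharply the Berry curvature is peaked. The estimate of that work was accurate to $10\%$ with $20\times20$ pixels. As for shot noise, in a free-fermion state with $N$ atoms on average, a count with weights bounded by one has variance at most $N$. For a clean lattice and a fixed center each coefficient thus fluctuates by $O(\mu/\sqrt N)$ per shot.

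If the core is not filled, only the first step of the proof fails, and the other two justify the usual LDA. Take a clean lattice with $0<T\le\mu$, and $m$ large enough that $t_*\ge b$. As $\kappa\to0$ we have $\zeta\to0$, and rescaling $z$ shows that $(\kappa/2\pi)\int d^2z\,f(H^\C_z-\mu)\to\Phi(A^\C)$, with $\Phi(E)=T\ln(1+e^{(\mu-E)/T})$. Polynomials of degree $m$ approximate $\Phi$ on $[0,E_0]$ with exponentially small error, and their column $y$ is unaffected by the restriction to $\C$. Letting $m\to\infty$ gives $\kappa\gamma(k)/2\pi\to\Phi(h(k))$ uniformly in $k$, and Eq.~(\ref{sandwich}) extends this to $T=0$. The eigenvectors of the occupied bands are still recovered, but linearity is lost.

We next include interactions. The trapped gas is gapless, so at low temperature we use convexity~\cite{griffiths} instead of perturbation theory. Consider any number-conserving interaction with $-u\hat N\le\mathcal U\le u\hat N$ and $u\le\mu$. An example is $\sum_{x<y}U_{xy}n_xn_y$ with $\sum_y|U_{xy}|\le2u$. Let $o(k)$ be a Hermitian periodic hopping matrix of range $\rho$, with $\int\tr\,o^2=1$, where $\int$ is the average over the Brillouin zone. Denote by $\Omega(\lambda,\mu)$ and $\Omega_0(\lambda,\mu)$ the averaged grand potentials for $A+\lambda o$, with and without $\mathcal U$. The first is concave in $\lambda$, with slope $\int\tr\,o\gamma$ at the origin. Thus for $\lambda>0$
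\begin{align}
\lambda\int\tr\,o\gamma&\ge\Omega(\lambda,\mu)-\Omega(0,\mu)\nonumber\\
&\ge\Omega_0(\lambda,\mu+u)-\Omega_0(0,\mu-u).
\end{align}
We evaluate the last difference by integrating Eq.~(\ref{law}), first in $\mu$ and then in $\lambda$. With $\mathcal E_{\mathcal U}$ the error of the interacting image, the result is
\begin{equation}
\int\tr\,o\,\mathcal E_{\mathcal U}\ge-\frac\lambda2-\frac{2du(\mu+\epsilon)}{\lambda}-\sqrt d\,(u+\epsilon).
\end{equation}
Here $\epsilon$ is the largest error among the free gases along the way. They obey Eq.~(\ref{uniform}) as long as $\lambda$ and $u$ are small compared with $\mu-E_0$. Choosing $\lambda=2\sqrt{du\mu}$, and using both signs of $o$,
\begin{equation}
\left|\int\tr\,o\,\mathcal E_{\mathcal U}\right|\le3\sqrt{du\mu}+2\sqrt d\,\epsilon .
\label{weak}
\end{equation}
The part of the image with range $\rho$ therefore gives $\mu-h(k)$ to within $2\rho+1$ times this amount. The Chern numbers remain exact once $\sqrt{u\mu}$ and $\epsilon$ are small fractions of $\Delta$ and $\mu-E_0$, uniformly in the size of the cloud and down to $T=0$.

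Stronger interactions can be overcome by \emph{heating} the gas. This would suppress the signal of a homogeneous sample as $1/T$, but it leaves Eq.~(\ref{law}) untouched. Take a randomized center and $\mathcal U=\sum_{x<y}U_{xy}(n_x-\frac12)(n_y-\frac12)$, periodic and of range $\ell$, with $\sum_y|U_{xy}|\le U$. Define $B=E_0+U+\sqrt{\kappa\mu}$. We claim that for $B\le T\le\mu$ every Fourier coefficient of $\mathcal E_{\mathcal U}$ with $|x-y|\le\ell$ is at most
\begin{equation}
C\left(B^2/T+Te^{-\mu/T}\right).
\label{hot}
\end{equation}
For any $U$, this falls below any prescribed fraction of $\Delta$ if the cloud is hot, deep and wide enough.

The proof uses spectral moments~\cite{harris}. Let $\mathcal H$ be the many-body Hamiltonian minus $\mu\hat N$, and $\mathcal LO=[O,\mathcal H]$. This map is self-adjoint for the product $(O,O')=\langle\{O^\dagger,O'\}\rangle$, and the Lehmann representation gives $\langle c_y^\dagger c_x\rangle=(c_y,f(\mathcal L)c_x)$. Put $v=V_z(x)-\mu$ and $w=1+|v|/T$. For $x'$ within $\ell$ of $x$, the trap enters $(\mathcal L-v)^jc_{x'}$ only through potential differences near $x$. These are at most $C\kappa(|x-z|+1)\le CB\sqrt w$, so
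\begin{equation}
\|(\mathcal L-v)^jc_{x'}\|\le C(B\sqrt w)^j,\qquad j\le4.
\label{moments}
\end{equation}
Taylor's theorem gives
\begin{equation}
|f(v+\delta)-f(v)-f'(v)\delta|\le \frac{C}{w^{6}}\left(\frac{\delta^2}{T^2}+\frac{\delta^8}{T^8}\right).
\end{equation}
Indeed, $f''$ is exponentially small in $|v|/T$ when $|\delta|\le|v|/2$, and otherwise $w\le1+2|\delta|/T$. By Eq.~(\ref{moments}) and the Cauchy--Schwarz inequality, this remainder contributes $O(B^2/T^2w^2)$ to $\langle c_y^\dagger c_x\rangle$. The first moment is
\begin{align}
(c_y,(\mathcal L-v)c_x)={}&A_{xy}-U_{xy}\langle c_y^\dagger c_x\rangle\nonumber\\
&+\delta_{xy}\sum_{x'}U_{xx'}\big(\langle n_{x'}\rangle-\tfrac12\big).
\end{align}
On its right-hand side we insert $\langle c^\dagger_yc_{x'}\rangle=f(v)\delta_{x'y}+O(B\sqrt w/T)$, which follows from Eq.~(\ref{moments}) with $j=1$. Writing $U_x=\sum_{x'}U_{xx'}$, and evaluating $f$ and $f'$ at $v$,
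\begin{equation}
\langle c_y^\dagger c_x\rangle=\delta_{xy}\big[f+U_xf'(f-\tfrac12)\big]+f'A_{xy}+O\Big(\frac{B^2}{T^2w^2}\Big).
\end{equation}
As in Eq.~(\ref{shift}), the Fourier coefficient of $\kappa\gamma/2\pi$ is the integral of this expression with $(\kappa/2\pi)\int d^2z=\int_{-\mu}^\infty dv$. Up to corrections $Te^{-\mu/T}$, the three explicit terms give $\mu\,\delta_{xy}$, $0$ and $-A_{xy}$. The remainder gives $O(B^2/T)$, which proves Eq.~(\ref{hot}). In both interacting regimes pixels add an error $O(\mu/M)$ to each coefficient, since $e^{ik\cdot r}$ varies by $O(1/M)$ across them and $\kappa N=O(\mu)$.

Our results also delimit what these images mean. They measure the topology of the \emph{bands}. For a clean, weakly interacting insulator this is its Hall conductance~\cite{gmp}, but in general it is not. Add to a Chern insulator independent on-site energies, uniformly distributed over an interval much wider than $J$. All states are then localized, and the Hall conductance is independent of the Fermi energy and hence zero~\cite{am,ag}. Yet $h(k)$ changes only by a constant, so Eq.~(\ref{uniform}) guarantees that a wide cloud with a filled core displays the clean skyrmion. Likewise, the hot image of Eq.~(\ref{hot}) is blind to the phase of the interacting ground state.

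In conclusion, we have shown that a harmonic trap converts the TOF image of lattice fermions into a picture of their Bloch Hamiltonian. The four kinds of robustness reported for two bands in Ref.~\cite{alba} become theorems for any number of bands: (i) a finite lattice obeys the exact sum rule~(\ref{sumrule}), (ii) a few pixels cause no discretization error, (iii) the trap and disorder are controlled by Eq.~(\ref{main}), and (iv) the chemical potential and the temperature drop out of the signal. Interactions are covered by Eqs.~(\ref{weak}) and~(\ref{hot}). We have assumed grand-canonical equilibrium in a tight-binding model, and our constants are not optimized, so the bounds establish scaling laws and not the error of a particular experiment. Compared with quench tomography~\cite{hauke,flaschner}, the method needs neither a cold band insulator nor an evolution in the lattice. Compared with recent proposals based on local markers~\cite{irsigler,yang} or occupation snapshots~\cite{wan}, which probe the state itself, it needs only mean images and no spatial resolution.

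\begin{thebibliography}{99}
\bibitem{tknn} D. J. Thouless, M. Kohmoto, M. P. Nightingale, and M. den Nijs, Phys. Rev. Lett. \textbf{49}, 405 (1982).
\bibitem{haldane} F. D. M. Haldane, Phys. Rev. Lett. \textbf{61}, 2015 (1988).
\bibitem{cooper} N. R. Cooper, J. Dalibard, and I. B. Spielman, Rev. Mod. Phys. \textbf{91}, 015005 (2019).
\bibitem{alba} E. Alba, X. Fernandez-Gonzalvo, J. Mur-Petit, J. K. Pachos, and J. J. Garcia-Ripoll, Phys. Rev. Lett. \textbf{107}, 235301 (2011).
\bibitem{zhao} E. Zhao, N. Bray-Ali, C. J. Williams, I. B. Spielman, and I. I. Satija, Phys. Rev. A \textbf{84}, 063629 (2011).
\bibitem{wang} L. Wang, A. A. Soluyanov, and M. Troyer, Phys. Rev. Lett. \textbf{110}, 166802 (2013).
\bibitem{deng} D.-L. Deng, S.-T. Wang, and L.-M. Duan, Phys. Rev. A \textbf{90}, 041601(R) (2014).
\bibitem{hauke} P. Hauke, M. Lewenstein, and A. Eckardt, Phys. Rev. Lett. \textbf{113}, 045303 (2014).
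\bibitem{flaschner} N. Fl\"aschner \emph{et al.}, Science \textbf{352}, 1091 (2016).
\bibitem{mckay} D. McKay, M. White, and B. DeMarco, Phys. Rev. A \textbf{79}, 063605 (2009).
\bibitem{kato} T. Kato, \emph{Perturbation Theory for Linear Operators} (Springer, Berlin, 1966), Sec. II.6.
\bibitem{price} H. M. Price, T. Ozawa, and I. Carusotto, Phys. Rev. Lett. \textbf{113}, 190403 (2014).
\bibitem{stern} F. Stern, Phys. Rev. Lett. \textbf{18}, 546 (1967).
\bibitem{zaremba} E. Zaremba, I. Nagy, and P. M. Echenique, Phys. Rev. B \textbf{71}, 125323 (2005).
\bibitem{putaja} A. Putaja, E. R\"as\"anen, R. van Leeuwen, J. G. Vilhena, and M. A. L. Marques, Phys. Rev. B \textbf{85}, 165101 (2012).
\bibitem{duffin} R. J. Duffin, J. Rational Mech. Anal. \textbf{4}, 221 (1955).
\bibitem{abg} M. F. Atiyah, R. Bott, and L. G{\aa}rding, Acta Math. \textbf{124}, 109 (1970).
\bibitem{griffiths} R. B. Griffiths, J. Math. Phys. \textbf{5}, 1215 (1964).
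\bibitem{harris} A. B. Harris and R. V. Lange, Phys. Rev. \textbf{157}, 295 (1967).
\bibitem{gmp} A. Giuliani, V. Mastropietro, and M. Porta, Commun. Math. Phys. \textbf{349}, 1107 (2017).
\bibitem{am} M. Aizenman and S. Molchanov, Commun. Math. Phys. \textbf{157}, 245 (1993).
\bibitem{ag} M. Aizenman and G. M. Graf, J. Phys. A \textbf{31}, 6783 (1998).
\bibitem{irsigler} B. Irsigler, J.-H. Zheng, and W. Hofstetter, arXiv:1904.03091.
\bibitem{yang} Y. Yang, C. Weitenberg, and N. R. Cooper, arXiv:2611.03112.
\bibitem{wan} Y.-H. Wan, arXiv:2612.48317.
\end{thebibliography}

\end{document}
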